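# Monotone Growth of Predator–Prey Cycles under Enrichment and Invasion Thresholds for Competing Predators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paradox of enrichment says that raising the carrying capacity of a prey produces predator–prey oscillations of growing size. The onset of the oscillations is well understood, but their continued growth has rested on computations and asymptotics. We prove it for all Gause systems with a type II functional response and concave density dependence, without restrictions on the parameters. Along every stable hyperbolic cycle the prey minimum decreases, the maxima of both species increase, and the distribution of the feeding rate increases in the convex order. Further enrichment never removes all cycles. As an application, we show that in the Hsu–Hubbell–Waltman model of two competing predators each boundary attractor changes its stability at exactly one carrying capacity. The two thresholds can occur in either order. The period of the cycle, in contrast, need not be monotone.

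## 1 Introduction

Oscillations of a prey with density $x$ and a predator with density $y$ are commonly described by the *Gause system*

$$
\dot x=x\varphi(x/K)-p(x)y,\qquad \dot y=(mp(x)-d)y. \tag{1.1}
$$

Here $K$ is the carrying capacity, $\varphi$ is the per capita growth law of the prey, $p$ is the functional response, and $m,d>0$. The best known case is the *Rosenzweig–MacArthur model*, with $\varphi(s)=r(1-s)$ and $p(x)=x/(a+x)$.

Rosenzweig [23] observed that increasing $K$ destabilizes the positive equilibrium of such systems. The usual account of this *paradox of enrichment* goes further: the resulting limit cycle keeps growing with $K$, so that each further enrichment lowers the population minima. To our knowledge, this global statement has not been proved, even for the Rosenzweig–MacArthur model. In this paper we prove it, together with a monotonicity theorem for time averages over the cycle. The latter determines how enrichment changes the outcome of an invasion by a second predator.

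### 1.1 Background, aims and difficulties

May [21] pointed out that the unstable equilibrium in Rosenzweig's models is surrounded by a stable limit cycle. For the Rosenzweig–MacArthur model, uniqueness and hyperbolicity of this cycle are due to Cheng [3] and Liou and Cheng [17]; see also [16]. Other concave responses can produce several cycles [9].

The size of the cycle is known in limiting regimes. The Hopf theorem describes it near onset, and relaxation theory describes it for slow predators or small death rates [12, 13, 18, 22]. Lundström and Söderbacka [20] obtained explicit two-sided bounds for its extrema when $K$ is large compared with the half-saturation and break-even densities. These results do not determine the sign of the derivative with respect to $K$ in between.

The standard tool for such a question is Duff's theory of rotated vector fields [7]. It does not apply directly, because increasing $K$ turns the vector field of (1.1) in opposite directions on the two sides of the predator isocline.

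The same question arises for two predators sharing one prey. Koch [15] found numerically that they can coexist on a cycle. Hsu, Hubbell and Waltman [10, 11] identified the parameters for which this is possible. Their computations show one predator winning for small $K$, coexistence for intermediate $K$, and the other predator winning for large $K$.

Coexistence has since been proved by local bifurcation theory [2, 14, 19, 24] and by singular perturbation theory [18, 22]. Church et al. [6] constructed global branches of stable cycles for specific parameters with computer assistance. Whether a predator can invade is decided by its average growth rate over the cycle of its competitor. Jensen's inequality compares this average with its value at equilibrium [1], but does not compare two cycles. It has therefore not been excluded that invasion switches on and off repeatedly as $K$ grows. We show that it switches exactly once.

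Our approach is to differentiate the periodic boundary-value problem for the cycle. The normal displacement satisfies a classical scalar linear equation (see [5]), whose forcing changes sign. We construct an explicit lower solution for it. For time averages, we adapt a device from Zhang's uniqueness theorem for Liénard equations [26]: one subtracts a term with zero mean and then treats two parts of the orbit in different coordinates.

### 1.2 Overview

Section 2 contains the hypotheses and the elementary geometry of periodic orbits. In Section 3 we derive the equations for the displacement of an orbit and construct the lower solution.

In Section 4 we prove the general results: stable cycles expand (Theorem 4.1), oscillations survive further enrichment (Theorem 4.2), and convex time averages increase (Theorem 4.3).

In Section 5 we apply them to the Rosenzweig–MacArthur model (Theorem 5.1) and to two competing predators (Theorem 5.2). We also show that the period need not be monotone and that the order of the invasion thresholds is not fixed. The asymptotic formula used for these last two statements is proved in Appendix A.

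## 2 Periodic orbits of Gause systems

We assume that $p$ and $\varphi$ are $C^1$ on $[0,\infty)$ and $C^2$ on $(0,\infty)$, and that the following conditions hold for $x,s>0$.

- **(H1)** $p(0)=0$, $p'(x)>0$ and $xp'(x)\le p(x)$.
- **(H2)** $\varphi(1)=0$, $\varphi'(s)<0$ and $\varphi''(s)\le0$.
- **(H3)** The function $q:=mp-d$ has a zero $\lambda\in(0,K)$.

Condition (H1) holds for every concave response with $p(0)=0$ and $p'>0$, including those of Holling type II, Ivlev and hyperbolic tangent form. Condition (H2) covers $\varphi(s)=r(1-s^\theta)$ with $\theta\ge1$.

Put $f(x,K)=\varphi(x/K)$ and $h=xf/p$. In the coordinates $\xi=\int_\lambda^x dz/p(z)$ and $\eta=\log y$, which do not depend on $K$, the system reads

$$
\dot\xi=w:=h(x,K)-y,\qquad \dot\eta=q(x). \tag{2.1}
$$

Subscripts denote partial derivatives, so that $h_\xi=ph_x$ and $q_\xi=mpp'>0$. Along solutions,

$$
\dot w=h_\xi w-qy. \tag{2.2}
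$$

The only positive equilibrium is $E=(\lambda,y^*)$, where $y^*=h(\lambda,K)$, and its linearization has positive determinant. Solutions are bounded in forward time, because $(mx+y)^{\cdot}=mxf-dy$.

The boundary equilibria $(0,0)$ and $(K,0)$ are saddles with stable manifolds on the axes. By the Butler–McGehee lemma [25], the $\omega$-limit set of a positive solution does not meet the axes. By the Poincaré–Bendixson theorem, it is therefore $E$ or a periodic orbit.

A periodic orbit lies in $0<x<K$ and surrounds $E$. By (2.2), it crosses each half of each isocline transversally and in a fixed direction, hence exactly once. It thus consists of four arcs.

| Arc | Starts at | Ends at | Signs |
|---|---|---|---|
| I | $x_{\min}$ | $y_{\min}$ | $q\le0\le w$ |
| II | $y_{\min}$ | $x_{\max}$ | $q\ge 0$, $w\ge0$ |
| III | $x_{\max}$ | $y_{\max}$ | $w\le0\le q$ |
| IV | $y_{\max}$ | $x_{\min}$ | $q\le 0$, $w\le0$ |

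We write $T$ for the period and $\langle u\rangle=T^{-1}\int_0^Tu\,dt$ for time averages. Periodicity of $\eta$ gives

$$
\langle q\rangle=0,\qquad\text{that is,}\qquad\langle p\rangle=d/m. \tag{2.3}
$$

The nontrivial Floquet multiplier is $e^\chi$, where $\chi=\int_0^Th_\xi\,dt$. We call the orbit a *stable cycle* if $\chi<0$. A stable cycle continues to a $C^1$ family of cycles for nearby $K$.

Along any solution, define the operator $\mathcal Lu:=\dot u-h_\xi u$.

**Lemma 2.1.** *Consider a stable cycle and a $T$-periodic $C^1$ function $u$. If $\mathcal Lu\ge0$ and $\mathcal Lu\not\equiv0$, then $u>0$ everywhere.*

*Proof.* Variation of constants and periodicity give

$$
(1-e^\chi)u(t)=\int_{t-T}^t\exp\Big(\int_s^th_\xi\Big)\,\mathcal Lu(s)\,ds. \qquad\square
$$

## 3 Periodic sensitivity computations

### 3.1 Normal displacements

Let $(\xi,\eta)(t,K)$ be a $C^1$ family of solutions of (2.1). A hat denotes the derivative with respect to $K$ at fixed $t$. Then

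$$
\dot{\hat\xi}=\hat w=h_\xi\hat\xi-y\hat\eta+h_K,\qquad \dot{\hat\eta}=q_\xi\hat\xi. \tag{3.1}
$$

Put $C=\partial_K\log y^*=h_K(\lambda,K)/h(\lambda,K)$, and introduce

$$
Z=q\hat\xi-w\hat\eta,\qquad U=q\hat\xi-w(\hat\eta-C),\qquad Y=w\hat w-\dot w\hat\xi .
$$

Up to positive factors, these are the outward displacements of the orbit in the $(x,y)$-plane, the $(x,y/y^*)$-plane and the $(x,\dot x)$-plane, respectively. In particular, where $w\ne0$, the quantity $Y$ is the derivative of $w^2/2$ with respect to $K$ at fixed $x$.

Finally, let

$$
G(x)=\int_\lambda^x\frac{q(z)}{p(z)}\,dz\ \ge0,\qquad\text{so that}\qquad \dot G=qw .
$$

**Lemma 3.1.** *The following identities hold:*

$$
\mathcal LZ=qh_K, \tag{3.2}
$$

$$
\mathcal L(U-CG)=R:=Ch_\xi G+q(h_K-Ch), \tag{3.3}
$$

$$
Y=yZ+wh_K=yU+w(h_K-Ch)+Cw^2, \tag{3.4}
$$

$$
\dot Y=(h_\xi+q)Y+h_{K\xi}w^2-qwh_K. \tag{3.5}
$$

*For a family of periodic solutions, $Z$, $U$ and $Y$ are periodic.*

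*Proof.* By (2.2), (3.1) and $\dot q=q_\xi w$,

$$
\dot Z=q(h_\xi\hat\xi-y\hat\eta+h_K)-(h_\xi w-qy)\hat\eta=h_\xi Z+qh_K ,
$$

which is (3.2). Next, $U=Z+Cw$, $\mathcal Lw=-qy$ and $\mathcal LG=qw-h_\xi G$. Together with $y+w=h$, this gives (3.3).

Inserting (2.2) and (3.1) into the definition of $Y$ gives the first equality in (3.4). The second follows from $Z=U-Cw$ and $y=h-w$. Differentiating $Y=yZ+wh_K$ yields

$$
\dot Y=(q+h_\xi)yZ+h_\xi wh_K+h_{K\xi}w^2,
$$

which is (3.5).

For a periodic family, $(\hat\xi,\hat\eta)$ changes by $-T'(K)(w,q)$ over one period. This leaves $Z$ unchanged, and hence also $U$ and $Y$. $\square$

### 3.2 A lower solution

The right-hand side of (3.2) changes sign at $x=\lambda$. The next lemma shows that the right-hand side of (3.3) does not.

**Lemma 3.2.** *On $0<x<K$ the following hold.*

1. *$h_K>0$ and $h_{K\xi}\ge0$.*
2. *$h_K-Ch$ has the sign of $x-\lambda$.*
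3. *$R(\lambda)=0$, and $R(x)>0$ for $x\ne\lambda$.*

*Proof.* Since $f_K=-xf_x/K$, we have

$$
h_K=\frac1K\cdot\frac xp\cdot x\cdot(-f_x).
$$

By (H1) and (H2), each factor is positive and nondecreasing in $x$. This proves the first claim.

Let $M=-f/f_x>0$. By (H2),

$$
M_x=-1+\frac{ff_{xx}}{f_x^2}\le-1. \tag{3.6}
$$

Moreover,

$$
\frac{h_K}h=\frac{x}{KM(x)},\qquad C=\frac{\lambda}{KM(\lambda)}.
$$

The function $x/M(x)$ is strictly increasing, which proves the second claim.

For the third claim we use two estimates. By (H1),

$$
h_\xi=f\Big(1-\frac{xp'}p\Big)+xf_x\ \ge\ xf_x=-\frac{ph}M .
$$

Also, $q/p=m-d/p$ is increasing and vanishes at $\lambda$. Hence, on both sides of $\lambda$,

$$
0\le G(x)\le(x-\lambda)\frac{q(x)}{p(x)} .
$$

It follows that

$$
\begin{aligned}
R&\ge\frac{Cqh}{M}\Big[\frac{xM(\lambda)}\lambda-M(x)-(x-\lambda)\Big]\\
&=\frac{Cqh}{M}\Big[\frac{M(\lambda)}\lambda(x-\lambda)+\big(M(\lambda)+\lambda\big)-\big(M(x)+x\big)\Big].
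\end{aligned}
$$

By (3.6), $M(x)+x$ is nonincreasing. So $(M(\lambda)+\lambda)-(M(x)+x)$ is zero or has the sign of $q$. Therefore

$$
R\ge\frac{(x-\lambda)\,q\,h}{KM}>0\qquad\text{for }x\neq\lambda. \qquad\square
$$

## 4 Monotonicity under enrichment

Throughout this section, (H1)–(H3) are the only standing assumptions. In particular, the system may have several periodic orbits.

### 4.1 Amplitudes

**Theorem 4.1.** *On every stable cycle of (1.1), $U>0$ and $Y>0$ everywhere. In particular,*

$$
\frac{dx_{\min}}{dK}<0<\frac{dx_{\max}}{dK},\qquad
\frac{d}{dK}\frac{y_{\min}}{y^*}<0<\frac{d}{dK}\frac{y_{\max}}{y^*},\qquad
\frac{dy_{\max}}{dK}>0 .
$$

*Proof.* Lemmas 2.1 and 3.2, applied to (3.3), give $U>CG\ge0$.

On arcs II and IV we have $qw\ge0$, and so $w(h_K-Ch)\ge0$ by Lemma 3.2. Thus (3.4) gives $Y>0$ on these two closed arcs. On arcs I and III we have $qw\le0$, so (3.5) implies $\dot Y\ge(h_\xi+q)Y$. Each of them starts at a point where $Y>0$. Hence $Y>0$ on the whole cycle.

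At the extrema of $x$ we have $w=0$ and $U=q\hat\xi$. Thus $\hat\xi$ is negative at the minimum and positive at the maximum. At the extrema of $y$ we have $q=0$ and $U=-w(\hat\eta-C)$. Thus $\hat\eta<C$ at the minimum and $\hat\eta>C>0$ at the maximum. $\square$

The next result needs no stability assumption.

**Theorem 4.2.** *Suppose that (1.1) has a periodic orbit $\Gamma$ for $K=K_0$. Then for every $K>K_0$ it has a periodic orbit with a strictly smaller prey minimum and a strictly larger prey maximum than $\Gamma$.*

*Proof.* Parametrize the half-line $\{x=\lambda,\ y>y^*\}$ by $\rho=\log(y/y^*)$. Let $\Gamma$ meet it at $\rho_0$. For $K\ge K_0$, follow the solution that starts at $\rho=\rho_0$, and denote the coordinate of its first return by $P(K)$. By transversality, $P$ is defined on a maximal interval $[K_0,K_*)$.

At $t=0$ we have $\hat\xi=0$ and $\hat\eta=C$, so $U-CG=0$. The solution stays in $0<x<K$. Hence (3.3) and Lemma 3.2 give $U>CG\geq 0$ for $t>0$. As in the previous proof, the minimum of $x$ on this turn decreases with $K$, the maximum increases, and $P'(K)>0$. In particular, $P(K)>\rho_0$ on $(K_0,K_*)$.

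Suppose that $K_*<\infty$. For $K=K_*$ the solution never completes its turn, so it converges to $E$ without winding around it. Then $E$ is a hyperbolic stable node. For $K$ close to $K_*$, the solution enters a small positively invariant neighborhood of $E$ before completing its turn. This contradicts $P(K)>\rho_0$. Hence $K_*=\infty$.

For $K>K_0$, the first turn and the segment from $\rho_0$ to $P(K)$ form a Jordan curve around $E$. The solution remains outside this curve afterwards. Its $\omega$-limit set is therefore a periodic orbit surrounding the curve. $\square$

### 4.2 Time averages

By (2.3), enrichment does not change the mean feeding rate $\langle p\rangle$. We now show that it spreads out the distribution of $p$. Since $q$ is an affine function of $p$, convex functions of $p$ and of $q$ are the same.

**Theorem 4.3.** *Consider a stable cycle of (1.1), and let $[z_-,z_+]$ be the range of $q$ on it. Let $\Phi$ be convex and $C^1$ on a neighborhood of $[z_-,z_+]$, and not affine on $[z_-,z_+]$. Then*

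$$
\frac{d}{dK}\langle\Phi(q)\rangle>0 .
$$

*Proof.* Write $J(K)=\langle\Phi(q)\rangle$, and let $K_0$ be the given parameter value. By (2.3) and Jensen's inequality, $J(K_0)>\Phi(0)$. Define

$$
\psi(z)=\Phi(z)-J(K_0)-\alpha z,
$$

where $\alpha$ is chosen so that $\psi(z_-)=0$. Then $\psi$ is convex, $\psi(0)<0$, and $\langle\psi(q)\rangle=0$ at $K_0$. Hence there is $c\in(0,z_+)$ such that $\psi(c)=0$ and $\psi<0$ on $(z_-,c)$.

Choose the phase so that $q=z_-$ at $t=0$ when $K=K_0$. For all nearby $K$, (2.3) gives

$$
\int_0^{T(K)}\psi(q)\,dt=T(K)\big(J(K)-J(K_0)\big).
$$

Differentiate at $K_0$. The endpoint term vanishes because $\psi(z_-)=0$, and so

$$
TJ'(K_0)=\int_0^T\psi'(q)\,q_\xi\hat\xi\,dt. \tag{4.1}
$$

Let $0<t_1<t_2<T$ be the two times at which $q=c$, and put $I=(0,t_1)\cup(t_2,T)$.

On $I$ we have $w\ne0$, and

$$
\psi'(q)q_\xi\hat\xi=\frac{\hat\xi}{w}\,\frac{d}{dt}\psi(q),\qquad \frac d{dt}\frac{\hat\xi}{w}=\frac Y{w^2}.
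$$

We integrate by parts. The boundary terms at $t_1$ and $t_2$ vanish because $\psi(c)=0$. Near $t=0$ we have $\psi(q)=O(t^2)$ and $w\sim\dot w(0)t$, with $\dot w(0)=-qy>0$. So the boundary term there also vanishes, and $\psi(q)/w^2$ is bounded. The same holds at $t=T$. The contribution of $I$ to (4.1) is thus $-\int_I\psi(q)Yw^{-2}\,dt$.

On $[t_1,t_2]$ we have $q\ge c>0$. Write $\psi(z)=z\kappa(z)$. By (3.1),

$$
\psi'(q)q_\xi\hat\xi=\kappa'(q)\,q\,q_\xi\hat\xi+\kappa(q)\frac d{dt}(\hat\eta-C).
$$

Integrate the last term by parts, using $\kappa(c)=0$ and $\dot q=q_\xi w$. The contribution of $[t_1,t_2]$ becomes $\int_{t_1}^{t_2}\kappa'(q)q_\xi U\,dt$. Altogether,

$$
TJ'(K_0)=\int_I\frac{-\psi(q)}{w^2}\,Y\,dt+\int_{t_1}^{t_2}\kappa'(q)\,q_\xi\,U\,dt. \tag{4.2}
$$

By convexity, for $z>0$,

$$
\kappa'(z)=\frac{z\psi'(z)-\psi(z)}{z^2}\ge\frac{-\psi(0)}{z^2}>0 .
$$

Since $U,Y>0$ by Theorem 4.1, both integrals in (4.2) are positive. $\square$

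**Remark 4.4.** Along a family of stable cycles, the variance of the feeding rate therefore increases strictly with $K$. If $p$ is strictly concave, then $x$ is a strictly convex function of $p$, so the mean prey density increases strictly as well. At the equilibrium, the prey density does not depend on $K$. $\lozenge$

## 5 Examples

### 5.1 The Rosenzweig–MacArthur model

Let $\varphi(s)=r(1-s)$ and $p=x/(a+x)$. With $\beta=m-d>0$,

$$
q=\beta\,\frac{x-\lambda}{a+x},\qquad h=r\Big(1-\frac xK\Big)(a+x).
$$

The parameters $r,a,\lambda,\beta$ are arbitrary positive numbers. The function $h$ attains its maximum $h_*$ at $x_*=(K-a)/2$. Put $K_H=a+2\lambda$.

We use the following known description of the dynamics [3, 4, 10, 17].

- For $K\le\lambda$, the point $(K,0)$ is stable in the closed quadrant and attracts all solutions with $x>0$.
- For $\lambda<K\le K_H$, the equilibrium $E$ is globally asymptotically stable in the open quadrant.
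- For $K>K_H$, the equilibrium $E$ is a hyperbolic source and there is exactly one periodic orbit $\Gamma(K)$. It satisfies $\chi<0$ and attracts all positive solutions other than $E$.

Thus Theorems 4.1 and 4.3 hold on the whole interval $K>K_H$. For this model we can say more.

**Theorem 5.1.** *For $K_H<K<K'$, the cycle $\Gamma(K)$ lies strictly inside $\Gamma(K')$, and $dy_{\min}/dK<0$. As $K\downarrow K_H$, the cycle shrinks to $E$. As $K\to\infty$, we have $x_{\min}\to0$, $x_{\max}\to\infty$, $T\to\infty$, and*

$$
\langle\Phi(p)\rangle\to\Big(1-\frac dm\Big)\Phi(0)+\frac dm\,\Phi(1)\qquad\text{for every }\Phi\in C([0,1]). \tag{5.1}
$$

*Proof.* Let $A=\beta(a+\lambda)/(2K)$. By (3.2) and direct computation,

$$
\mathcal L(Z-A)=qh_K+Ah_\xi=\frac{r\beta p}{K^2}\Big[(x-\lambda)^2+\frac{a+\lambda}2(K-K_H)\Big]>0 .
$$

Lemma 2.1 gives $Z>A>0$. Every point of the cycle therefore moves strictly outward in the $(x,y)$-plane. This proves the nesting and the inequality for $y_{\min}$.

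By nesting, the cycles stay in a compact subset of the open quadrant as $K\downarrow K_H$. Any Hausdorff limit is invariant for $K=K_H$, and so equals $\{E\}$.

Now let $K\to\infty$. Since $\chi<0$, we have $h_x<0$ somewhere on the cycle. Hence $x_{\max}>x_*$, and arc III gives $y_{\max}>h_*\ge rK/4$. From $\dot x\le rx$ we obtain $T\ge r^{-1}\log(x_*/\lambda)\to\infty$.

On arc IV we have $dG/d\eta=h-y\le0$ and $h\le h(\lambda)<r(a+\lambda)$. Therefore

$$
G(x_{\min})\ge\int_{h(\lambda)}^{y_{\max}}\big(y-h(\lambda)\big)\frac{dy}y\to\infty ,
$$

and so $x_{\min}\to0$.

Fix a compact interval $B\subset(0,\infty)$. For large $K$, the cycle crosses the strip $x\in B$ once in each direction. Since $Y>0$, the speed $|\dot x|$ at each point of $B$ increases with $K$ on both crossings. The time spent in the strip is thus bounded, while $T\to\infty$. Consequently, every weak limit of the distribution of $p$ is supported on $\{0,1\}$. Its mean is $d/m$ by (2.3), which proves (5.1). $\square$

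### 5.2 Invasion thresholds for two competing predators

After scaling the predator densities, the model of Hsu, Hubbell and Waltman [10] is

$$
\dot x=rx\Big(1-\frac xK\Big)-p_1(x)y_1-p_2(x)y_2,\qquad \dot y_i=q_i(x)y_i,\quad i=1,2, \tag{5.2}
$$

where

$$
p_i=\frac x{a_i+x},\qquad q_i=m_ip_i-d_i=\beta_i\frac{x-\lambda_i}{a_i+x},\qquad \beta_i=m_i-d_i>0.
$$

All solutions in the closed octant are bounded in forward time. Put $b_i=m_i/d_i=1+a_i/\lambda_i$, and suppose that $\lambda_1<\lambda_2$. If $b_2\le b_1$, then predator 2 always dies out [10]. We treat the remaining case

$$
\lambda_1<\lambda_2,\qquad b_1<b_2, \tag{5.3}
$$

which implies $a_1<a_2$.

For $K>\lambda_i$, let $\mathcal A_i$ be the attractor of the prey and predator $i$ alone. It is the equilibrium $E_i$ if $K\le a_i+2\lambda_i$, and the cycle $\Gamma_i$ otherwise. The *invasion rates* are

$$
\Lambda_1(K)=\langle q_2\rangle_{\mathcal A_1},\qquad \Lambda_2(K)=\langle q_1\rangle_{\mathcal A_2}.
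$$

Thus $\Lambda_i$ is the exponent of $\mathcal A_i$ transverse to its invariant plane.

**Theorem 5.2.** *Assume (5.3). Each $\Lambda_i$ has exactly one zero $K_i$. This zero is simple and satisfies $K_i>a_i+2\lambda_i$. The rate $\Lambda_1$ has the sign of $K-K_1$, and $\Lambda_2$ has the sign of $K_2-K$. Moreover, the following hold for $K>\lambda_1$.*

1. *If $K<K_1$, then $\mathcal A_1$ is asymptotically stable for (5.2). If $K>K_2$, then $\mathcal A_2$ is asymptotically stable.*
2. *If $K>K_1$, then $\limsup_{t\to\infty}y_2(t)>0$ for every positive solution outside the one-dimensional stable manifold of $E_1$. If $K<K_2$, then $\limsup_{t\to\infty}y_1(t)>0$ for every positive solution.*
3. *An analytic branch of positive periodic orbits bifurcates from $\Gamma_i$ at $K=K_i$. No positive periodic orbits bifurcate from $\Gamma_i$ at any other value of $K$.*

*In particular, if $K_1<K<K_2$, both predators survive from all positive initial states outside one curve. If $K<K_1$ or $K>K_2$, one predator dies out from a nonempty open set of positive initial states.*

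*Proof.* Eliminating $x$ gives

$$
p_2=\frac{a_1p_1}{a_2-(a_2-a_1)p_1}.
$$

This is an increasing, strictly convex bijection of $[0,1]$. Hence $q_2$ is a strictly convex function of $q_1$, and $q_1$ is a strictly concave function of $q_2$.

For $K\le a_1+2\lambda_1$ we have $\Lambda_1=q_2(\lambda_1)<0$. By Theorem 5.1, $\Lambda_1$ is continuous at $a_1+2\lambda_1$. Beyond this value, Theorem 4.3 gives $\Lambda_1'>0$. By (5.1),

$$
\lim_{K\to\infty}\Lambda_1(K)=d_2\Big(\frac{b_2}{b_1}-1\Big)>0 .
$$

In the same way, $\Lambda_2$ equals $q_1(\lambda_2)>0$ up to $a_2+2\lambda_2$. It then has a negative derivative and tends to $d_1(b_1/b_2-1)<0$. This proves the assertions on the zeros.

The first claim follows by linearization, since $\mathcal A_i$ is stable within its plane and its transverse exponent is negative. At $K=a_1+2\lambda_1$ one uses the reduction principle, with the invariant plane as center manifold.

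For the second claim, suppose that a positive solution satisfies $y_2\to0$ and that $K>K_1$. Its $\omega$-limit set lies in the plane $y_2=0$ and is connected and internally chain transitive. Such a set is contained in every attractor whose basin it meets [8]. Apply this to $\Gamma_1$ in the plane, and then to $(K,0,0)$ in the union of the two axes. It follows that the $\omega$-limit set is the origin, $(K,0,0)$, $\Gamma_1$ or $E_1$.

The origin is impossible, since there $\dot x/x\to r>0$. The point $(K,0,0)$ is impossible, since $q_1(K)>0$. The cycle $\Gamma_1$ is impossible, since then $t^{-1}\log y_2(t)\to\Lambda_1>0$. So the solution converges to $E_1$. This equilibrium is a source in the plane and has transverse eigenvalue $q_2(\lambda_1)<0$. Its stable manifold is therefore one-dimensional.

Similarly, suppose that $y_1\to0$ and $K<K_2$. The $\omega$-limit set is the origin, $(K,0,0)$, $E_2$ or $\Gamma_2$, where the last two are included only when they exist. The origin is excluded as before. On the other three sets the average of $q_1$ is $q_1(K)$, $q_1(\lambda_2)$ and $\Lambda_2$, respectively. All are positive, which is a contradiction.

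For the third claim, take $i=1$; the other case is identical. On the section $x=\lambda_1$, the return map near $\Gamma_1$ has the form

$$
(y_1,y_2)\mapsto\big(P(y_1,y_2,K),\ y_2e^{N(y_1,y_2,K)}\big),
$$

where $P$ and $N=\int q_2\,dt$ are analytic. Fixed points with $y_2>0$ solve $P=y_1$ and $N=0$. On $\Gamma_1$ we have $\partial_{y_1}P=e^\chi\ne1$ and $N=T\Lambda_1$, and the latter has a simple zero at $K_1$. The implicit function theorem gives $(y_1,K)$ as analytic functions of $y_2$.

Finally, $\langle q_2\rangle=0$ on every positive periodic orbit. Such orbits can therefore converge to $\Gamma_1$ only where $\Lambda_1=0$. $\square$

### 5.3 Slow predators

We return to the setting of Section 5.1 and let $\beta\to0$, with $r,a,\lambda$ and $K>K_H$ fixed. Put $h_0=h(0)=ra$. Define $y_0\in(0,h_0)$ and $x_0\in(x_*,K)$ by

$$
\int_{y_0}^{h_*}(y-h_0)\frac{dy}y=0,\qquad h(x_0)=y_0 .
$$

The limiting relaxation cycle is classical [18, 22]. We need the following consequence, which is proved in Appendix A.

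**Lemma 5.3.** *For every $\phi\in C([0,K])$,*

$$
\lim_{\beta\to0}\beta\int_0^T\phi(x)\,dt=\phi(0)\,\frac a\lambda\log\frac{h_*}{y_0}+\int_{x_*}^{x_0}\phi(x)\,\frac{2(x-x_*)}{(x-\lambda)(K-x)}\,dx. \tag{5.4}
$$

**Proposition 5.4.** *For all $r,a,\lambda>0$ and all sufficiently small $\beta>0$, the period of $\Gamma(K)$ is not a monotone function of $K$.*

*Proof.* Let $T_0(K)$ be the limit (5.4) for $\phi=1$, and put $\varepsilon=x_*-\lambda=(K-K_H)/2$. Then

$$
T_0(K)=\frac a\lambda\log\frac{h_*}{y_0}+2\log\frac{K-x_*}{K-x_0}-2\varepsilon\int_{x_*}^{x_0}\frac{dx}{(x-\lambda)(K-x)} .
$$

The quantities $h_*$, $y_0$ and $x_0$ are smooth in $K$ up to $K=K_H$, where still $x_*<x_0<K$. Hence $T_0$ has a finite positive limit $T_0(K_H)$, and

$$
T_0(K)=T_0(K_H)-\frac2{a+\lambda}\,\varepsilon\log\frac1\varepsilon+O(\varepsilon).
$$

There are therefore $K_H<K'<K''$ with $T_0(K')>T_0(K'')$. For small $\beta$, this gives $T(K')>T(K'')$. On the other hand, $T(K)\to\infty$ as $K\to\infty$ by Theorem 5.1. $\square$

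**Proposition 5.5.** *Under (5.3), both $K_1<K_2$ and $K_2<K_1$ occur.*

*Proof.* Fix $r,a,\lambda$. Let $\sigma=(x-\lambda)/(a+x)$, and let $V(K,\beta)$ be the average of $\sigma^2$ over the cycle. Since $\langle\sigma\rangle=0$ and $-\lambda/a<\sigma<1$, we have $0<V<\lambda/a$.

By Theorem 5.1, $V(K,1)\to0$ as $K\downarrow K_H$. By Lemma 5.3,

$$
\lim_{\beta\to0}V(K,\beta)\ge\frac{\lambda}{a\,T_0(K)}\log\frac{h_*}{y_0},
$$

and the right-hand side has a positive limit as $K\downarrow K_H$. We can thus choose $K>K_H$ and $\beta',\beta'',c>0$ such that

$$
V(K,\beta')>c>V(K,\beta'').
$$

Take $(a_1,\lambda_1)=(a,\lambda)$ and $(a_2,\lambda_2)=(a+\delta,\lambda+c\delta)$, with $\delta>0$ small. Since $c<\lambda/a$, condition (5.3) holds. Moreover,

$$
\frac{q_2}{\beta_2}-\frac{q_1}{\beta_1}=-\delta\,\frac{c+\sigma}{a+\delta+x}=-\frac{\delta}{a+\lambda}(c+\sigma)(1-\sigma)+O(\delta^2).
$$

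Average this identity over $\Gamma_1$ and over $\Gamma_2$. Using (2.3) and continuous dependence of the cycles, we obtain

$$
\frac{\Lambda_1}{\beta_2}=\frac{\delta\,\big(V(K,\beta_1)-c\big)}{a+\lambda}+o(\delta),\qquad
\frac{\Lambda_2}{\beta_1}=\frac{\delta\,\big(c-V(K,\beta_2)\big)}{a+\lambda}+o(\delta).
$$

For $(\beta_1,\beta_2)=(\beta',\beta'')$ both rates are positive, and so $K_1<K<K_2$. For $(\beta_1,\beta_2)=(\beta'',\beta')$ both are negative, and so $K_2<K<K_1$. $\square$

## 6 Conclusion and outlook

For every system satisfying (H1)–(H3), enrichment enlarges stable cycles, increases the fluctuations of the feeding rate in the convex order, and never removes all periodic orbits. In the Rosenzweig–MacArthur model the cycles are nested, so both population minima decrease at every $K$ beyond the Hopf point.

For two competing predators, each boundary attractor changes stability exactly once. When $K_1<K_2$, this gives the succession computed in [11], with a single interval of coexistence. When $K_2<K_1$, that interval is replaced by one on which both boundary cycles are stable.

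We have not determined the attractor inside the coexistence interval, and we do not claim that a stable boundary cycle attracts all positive solutions. The direction of the two bifurcations in Theorem 5.2 is also left open. Sigmoid responses are not covered, because the bound on $h_\xi$ in Lemma 3.2 uses $xp'\le p$. Formula (4.2) remains valid for them and shows which displacements one would have to control.

## Appendix A: Proof of Lemma 5.3

Put $g(x)=x-\lambda-\lambda\log(x/\lambda)$, so that $G=\beta g$. The two halves of the cycle are graphs $x=x_L(\eta)\le\lambda$ and $x=x_R(\eta)\ge\lambda$ over an interval $[\eta_-,\eta_+]$. On each of them,

$$
\beta\,\frac{d}{d\eta}g(x)=h(x)-e^\eta. \tag{A.1}
$$

Write $\eta_*=\log h_*$ and $\eta_0=\log y_0$. Note that $h_0\le h(x_L)\le h(\lambda)<h_*$. It suffices to prove (5.4) along a subsequence of an arbitrary sequence $\beta\to0$.

*The top of the cycle.* We have $\eta_+>\eta_*$, as shown in the proof of Theorem 5.1. Integrating (A.1) on the right half gives

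$$
\int_{\eta_*}^{\eta_+}(e^\eta-h_*)\,d\eta\le\beta g(K).
$$

Hence $\eta_+\to\eta_*$.

*The left half.* Let $F_\beta=\beta g(x_L)$. By (A.1),

$$
0\le F_\beta(\eta)=\int_\eta^{\eta_+}\big(e^\zeta-h(x_L)\big)\,d\zeta\le\int_\eta^{\eta_+}(e^\zeta-h_0)\,d\zeta .
$$

Taking $\eta=\eta_-$ shows that $\liminf\eta_-\ge\eta_0$. The functions $F_\beta$ are uniformly Lipschitz. Along a subsequence, $\eta_-\to\bar\eta\in[\eta_0,\log h(\lambda)]$ and $F_\beta\to F$ uniformly, with $F(\bar\eta)=F(\eta_*)=0$.

Since $h(x_L)\le h(\lambda)<h_*$, the function $F$ is positive just to the left of $\eta_*$. Wherever $F>0$, we have $x_L\to0$, and hence $F'=h_0-e^\eta$. Thus

$$
F(\eta)=\int_\eta^{\eta_*}(e^\zeta-h_0)\,d\zeta
$$

down to the first zero of $F$. This integral is positive on $(\eta_0,\eta_*)$. Therefore $\bar\eta=\eta_0$, and $x_L\to0$ on $(\eta_0,\eta_*)$.

*The right half.* The functions $x_R$ are bounded, and each first increases and then decreases. By Helly's theorem, a subsequence converges pointwise on $(\eta_0,\eta_*)$ to a unimodal function $\bar x$. Integrating (A.1) and passing to the limit gives $h(\bar x(\eta))=e^\eta$ almost everywhere.

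Let $x_+(\eta)>x_*$ be the larger root of this equation; it is strictly decreasing in $\eta$. For $\eta_0<\eta<\log h(\lambda)$ it is the only root in $[\lambda,K]$. Unimodality then forces $\bar x$ to be nonincreasing on $(\eta_0,\eta_*)$. The smaller root is strictly increasing, so $\bar x$ can equal it at most once. Hence $x_R\to x_+$ almost everywhere.

*The time integral.* Fix $0<\nu<\min(\lambda,x_*-\lambda)$. The cycle crosses the strip $|x-\lambda|\le\nu$ twice, through points converging to $(\lambda,h_*)$ and $(\lambda,y_0)$. For $\beta=0$, the solutions through these two points cross the strip in finite time. By continuous dependence, the time spent in the strip is bounded as $\beta\to0$.

Outside the strip,

$$
\beta\,dt=\frac{a+x}{|x-\lambda|}\,|d\eta| ,
$$

and the coefficient is bounded. Dominated convergence gives

$$
\lim_{\beta\to0}\beta\int_0^T\phi(x)\,dt=\int_{\eta_0}^{\eta_*}\Big[\phi(0)\frac a\lambda+\phi(x_+)\frac{a+x_+}{x_+-\lambda}\Big]d\eta .
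$$

In the second term, substitute $\eta=\log h(x)$ and use

$$
-\frac{h_x}{h}=\frac{2(x-x_*)}{(K-x)(a+x)} .
$$

This yields (5.4). $\square$

## References

[1] R. A. Armstrong and R. McGehee, *Competitive exclusion*, Amer. Natur. 115 (1980), 151–170.

[2] G. J. Butler and P. Waltman, *Bifurcation from a limit cycle in a two predator–one prey ecosystem modeled on a chemostat*, J. Math. Biol. 12 (1981), 295–310.

[3] K.-S. Cheng, *Uniqueness of a limit cycle for a predator–prey system*, SIAM J. Math. Anal. 12 (1981), 541–548.

[4] K.-S. Cheng, S.-B. Hsu and S.-S. Lin, *Some results on global stability of a predator–prey system*, J. Math. Biol. 12 (1981), 115–126.

[5] C. Chicone, *Ordinary Differential Equations with Applications*, 2nd ed., Springer, 2006.

[6] K. E. M. Church, J.-Y. Dai, O. Hénot, P. Lappicy and N. Vassena, *Global continuation of stable periodic orbits in systems of competing predators*, arXiv:2504.03058.

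[7] G. F. D. Duff, *Limit-cycles and rotated vector fields*, Ann. of Math. 57 (1953), 15–31.

[8] M. W. Hirsch, H. L. Smith and X.-Q. Zhao, *Chain transitivity, attractivity, and strong repellors for semidynamical systems*, J. Dynam. Differential Equations 13 (2001), 107–131.

[9] J. Hofbauer and J. W.-H. So, *Multiple limit cycles for predator–prey models*, Math. Biosci. 99 (1990), 71–75.

[10] S.-B. Hsu, S. P. Hubbell and P. Waltman, *Competing predators*, SIAM J. Appl. Math. 35 (1978), 617–625.

[11] S.-B. Hsu, S. P. Hubbell and P. Waltman, *A contribution to the theory of competing predators*, Ecol. Monogr. 48 (1978), 337–349.

[12] S.-B. Hsu and J. Shi, *Relaxation oscillation profile of limit cycle in predator–prey system*, Discrete Contin. Dyn. Syst. Ser. B 11 (2009), 893–911.

[13] T.-H. Hsu, *Number and stability of relaxation oscillations for predator–prey systems with small death rates*, SIAM J. Appl. Dyn. Syst. 18 (2019), 33–67.

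[14] J. P. Keener, *Oscillatory coexistence in the chemostat: a codimension two unfolding*, SIAM J. Appl. Math. 43 (1983), 1005–1018.

[15] A. L. Koch, *Competitive coexistence of two predators utilizing the same prey under constant environmental conditions*, J. Theoret. Biol. 44 (1974), 387–395.

[16] Y. Kuang and H. I. Freedman, *Uniqueness of limit cycles in Gause-type models of predator–prey systems*, Math. Biosci. 88 (1988), 67–84.

[17] L.-P. Liou and K.-S. Cheng, *On the uniqueness of a limit cycle for a predator–prey system*, SIAM J. Math. Anal. 19 (1988), 867–878.

[18] W. Liu, D. Xiao and Y. Yi, *Relaxation oscillations in a class of predator–prey systems*, J. Differential Equations 188 (2003), 306–331.

[19] A. López-Nieto, P. Lappicy, N. Vassena, H. Stuke and J.-Y. Dai, *Hybrid bifurcations: periodicity from eliminating a line of equilibria*, arXiv:2310.19604.

[20] N. L. P. Lundström and G. Söderbacka, *Estimates of size of cycle in a predator-prey system*, arXiv:1702.04403; Part II, arXiv:2311.16735.

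[21] R. M. May, *Limit cycles in predator–prey communities*, Science 177 (1972), 900–902.

[22] S. Muratori and S. Rinaldi, *Remarks on competitive coexistence*, SIAM J. Appl. Math. 49 (1989), 1462–1472.

[23] M. L. Rosenzweig, *Paradox of enrichment: destabilization of exploitation ecosystems in ecological time*, Science 171 (1971), 385–387.

[24] H. L. Smith, *The interaction of steady state and Hopf bifurcations in a two-predator–one-prey competition model*, SIAM J. Appl. Math. 42 (1982), 27–43.

[25] H. L. Smith and P. Waltman, *The Theory of the Chemostat*, Cambridge University Press, 1995.

[26] Z. Zhang, *Proof of the uniqueness theorem of limit cycles of generalized Liénard equations*, Appl. Anal. 23 (1986), 63–76.
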